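\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbL}{\mathbb L}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\frR}{\mathfrak R}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\xv}{\mathbf x}
\newcommand{\kv}{\mathbf k}
\newcommand{\vv}{\mathbf v}
\newcommand{\qv}{\mathbf q}
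\newcommand{\Kv}{\mathbf K}
\newcommand{\Pv}{\mathbf P}
\newcommand{\lv}{\bm\ell}
\newcommand{\kh}{\widehat{\mathbf k}}
\newcommand{\vh}{\widehat{\mathbf v}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haug}{\calH^\delta_{\mathrm{aug},k_\parallel}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[A short proof of the resolvent expansion]{A short proof of the resolvent
expansion for honeycomb Schr\"odinger operators with incommensurate line defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amenoagbadji and Weinstein lifted a honeycomb Schr\"odinger operator, perturbed by a
domain wall of strength $\delta$ and arbitrary slope, to a degenerate elliptic operator
in three dimensions. They showed that its rescaled resolvent near the Dirac energy is
described by an infinite block-diagonal Dirac operator, with error $O(\delta^{1/4})$.
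We give a short, self-contained proof of their theorem. One elementary estimate on the
periodicity cell shows that the envelope of any solution nearly solves the Dirac
equation, and self-adjointness does the rest. The proof needs no Schur complement, no
expansion of spectral projectors, and no bound on the coupling between different blocks.
It also shows that the exponent $1/4$ is the cost of discarding blocks: when all of them
are kept, the error is $O(\delta)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $\calH^0=-\Delta+V$ be a honeycomb Schr\"odinger operator on $\R^2$ with a
\emph{Dirac point} at energy $E_D$. A periodic perturbation of size $\delta$ that breaks
conjugation symmetry can open a spectral gap at $E_D$. If the sign of the perturbation
changes slowly across a line, called the \emph{edge}, then waves with energies in this
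gap can travel along the line.

The edge is \emph{rational} if it is parallel to a lattice vector, and \emph{irrational}
otherwise. In the second case no translation preserves the medium. Amenoagbadji and
Weinstein \cite{AW} recover periodicity by adding a third variable. Their main theorem
expands the resolvent of the resulting \emph{augmented} operator in terms of countably
many one-dimensional Dirac operators. The purpose of this article is to give a much
shorter proof of that theorem, for all edges.

\subsection{Mathematical framework}
Let $\Lambda=\Z\vv_1+\Z\vv_2$ be the equilateral triangular lattice, and let
$(\kv_1,\kv_2)$ be the basis dual to $(\vv_1,\vv_2)$. For a slope $r\in\R$, put
\[
 \vh_1=\vv_1+r\vv_2,\qquad \kh_1=\kv_1,\qquad \kh_2=-r\kv_1+\kv_2 .
\]
The edge is $\R\vh_1$, and $(\kh_1,\kh_2)$ is dual to $(\vh_1,\vv_2)$. The augmented
operator acts on functions of $(\xv,s)\in\R^2\times\R$ by
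\begin{equation}\label{eq:H}
 -\nabla_\xv\cdot\bigl(\mathrm{Id}-\delta\,\kappa_\delta\,a(\xv)\,\sigma_2\bigr)\nabla_\xv
 +V(\xv),
 \qquad \kappa_\delta(\xv,s):=\kappa\bigl(\delta(\kh_2\cdot\xv+s)\bigr).
\end{equation}
Here $a$ is smooth, real, even and $\Lambda$-periodic, and $\sigma_2$ is a Pauli matrix.
The \emph{domain wall function} $\kappa$ is smooth and real, with $\kappa$ and $\kappa'$
bounded. Setting $s=0$ gives the physical two-dimensional operator.

\subsection{Main contributions}
Write $\calL$ for the operator \eqref{eq:H}, centered at $E_D$ and divided by $\delta$.
Let $\calD$ be the block-diagonal Dirac operator of \cite{AW}, and $\calJ$ the map that
averages a function against the Bloch modes at the Dirac points. These objects are
defined in Section~\ref{sec:main}.

\medskip\noindent
\textbf{A proof by one a priori estimate.}
Given $u$ in the domain of $\calL$, set $F=(\calL-z)u$. We show that a frequency
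truncation $\alpha$ of $\calJ u$ satisfies
\begin{equation}\label{eq:idea}
 u\approx\calJ^*\alpha,\qquad (\calD-z)\alpha\approx\calJ F,
\end{equation}
with errors of order $\delta(\|u\|+\|F\|)$. The second error is measured in a norm of
$H^{-1}$ type, which is enough because $(\calD-z)^{-1}$ gains a derivative. Hence
$u\approx\calJ^*(\calD-z)^{-1}\calJ F$. Since $\calL$ is self-adjoint, this yields both
the invertibility of $\calL-z$ and the expansion of its inverse.

Two observations make \eqref{eq:idea} easy to prove. First, the domain wall passes
through $\calJ$ exactly: $\calJ\kappa_\delta=\kappa\calJ$. Only periodic operators are
left, so we can work at one quasi-momentum at a time. Second, the weak norm is built from
the full two-dimensional momentum relative to a Dirac point. In that norm, everything at
a \emph{fixed} distance from the Dirac point is automatically $O(\delta)$.

\medskip\noindent
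\textbf{The size of the error.}
The expansion in \cite{AW} keeps the blocks indexed by a set $\bbL(\eps)$, with
$\eps=\delta^{3/4}$. Theorem~\ref{thm:main} allows any $\eps>0$ and has error
$O(\delta+\delta/\eps)$. Thus it contains the $O(\delta^{1/4})$ bound of \cite{AW}, and
gives $O(\delta)$ when no block is discarded.

\subsection{Previous work}
Dirac points were constructed for generic honeycomb potentials in \cite{FW12}, and edge
states for rational domain walls in \cite{FLW16,LWZ}. Resolvent expansions for rational
edges are due to Drouot \cite{Dr} and to Drouot and Weinstein \cite{DW}, the latter with
error $O(\delta^{1/3})$.

For irrational edges, the only earlier proof we know is that of
\cite[Sections 6--8]{AW}, which extends the method of \cite{DW}. It separates the Bloch
modes within distance $\delta^{3/4}$ of the Dirac points from the others and forms a
Schur complement. It then expands the spectral projectors, bounds the infinite matrix of
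couplings created by the domain wall, proves that $\calJ\calJ^*$ is close to the identity
in a weak sense, and inverts a band-limited Dirac operator. None of these steps occurs
below. We do keep the setting of \cite{AW}, its Fourier transform in $s$, its labeling of
the Dirac points, and its Fourier series bound on $\calJ$. What we need of these is
proved in Section~\ref{sec:slices}. We do not treat the additional bounds on reduced
resolvents that \cite{AW} prepares for a sequel.

Our other ingredients also have precedents. Working with Bloch modes frozen at one
quasi-momentum is the $k\cdot p$ method of Luttinger and Kohn \cite{LK}; see \cite{BB}
for a rigorous account. Allaire and Piatnitski \cite{AP} derive effective equations by
testing against modulated Bloch modes. Our Lemma~\ref{lem:cell} recasts as an inequality
the computation that gives the conical dispersion in \cite{FW12}. Resolvent estimates
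with first-order error, and the removal of a fixed frequency cutoff by the decay of the
effective resolvent, are familiar in homogenization from the work of Birman and Suslina
\cite{BS}; see also \cite{ZP,CKS}, and \cite{Do} for dynamics near band crossings.
Comparing operators on different spaces through identification maps and graph norms is in
the spirit of Post's quasi-unitary equivalence; see \cite{PZ}. No theorem from the works
in this paragraph is used in the proof.

\subsection{Outline}
Section~\ref{sec:FB} lists the hypotheses, and Section~\ref{sec:main} states the theorem.
Section~\ref{sec:slices} writes $\calJ$ in Fourier variables. In
Section~\ref{sec:reduction} we make \eqref{eq:idea} precise and deduce the theorem from
it. Section~\ref{sec:estimates} proves \eqref{eq:idea}. Appendix~\ref{sec:sharp}, which
the proof does not need, shows that the exponent $1/4$ is exact for the truncation of
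\cite{AW} precisely when the edge is irrational.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\vv_1=\varsigma(\sqrt3/2,1/2)^\top$ and $\vv_2=\varsigma(\sqrt3/2,-1/2)^\top$,
with $\varsigma^2=2/\sqrt3$. The cell $\Omega$ spanned by these vectors has area one. The
dual lattice is $\Lambda^*=2\pi(\Z\kv_1+\Z\kv_2)$.
\item $\Kv=\frac{2\pi}3(\kv_1-\kv_2)$, $\Kv'=-\Kv$, and $\bbK$ is the disjoint union of
$\Kv+\Lambda^*$ and $\Kv'+\Lambda^*$. The symbol $\Kv_\star$ stands for $\Kv$ or $\Kv'$.
\item $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and
$D_\zeta=-i\partial_\zeta$.
\item Inner products are antilinear in the first slot, and the dot product is bilinear.
For a pair of functions $\Psi=(\Psi_1,\Psi_2)^\top$, the vector
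$\langle\Psi,u\rangle\in\C^2$ has entries $\langle\Psi_j,u\rangle$. Norms without a
subscript are $L^2$ norms or the corresponding operator norms.
\item $A\lesssim B$ means $A\le CB$, where $C$ depends only on $V,E_D,a,\kappa,r$ and on
the number $\mu_0$ and the set $S$ in Theorem~\ref{thm:main}.
\end{itemize}

\section{Floquet--Bloch theory and Dirac points}\label{sec:FB}

\subsection{Hypotheses on the bulk operator}
Let $R$ be the clockwise rotation by $2\pi/3$, and let $\tau=e^{2\pi i/3}$. Throughout,
$V$ is a \emph{honeycomb lattice potential}: it is smooth, real, even,
$\Lambda$-periodic and invariant under $R$.

For $\kv\in\R^2$, let $L^2_\kv$ consist of the $u\in L^2_{\mathrm{loc}}(\R^2)$ with
$u(\xv+\vv)=e^{i\kv\cdot\vv}u(\xv)$ for all $\vv\in\Lambda$, and let
$H^j_\kv=L^2_\kv\cap H^j_{\mathrm{loc}}$. Norms are taken over $\Omega$. We use the
following standard facts \cite{Ku}. On $L^2_\kv$, the operator $\calH^0=-\Delta+V$ is
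self-adjoint with domain $H^2_\kv$, and has compact resolvent and smooth eigenfunctions.
Its eigenvalues $E_1(\kv)\le E_2(\kv)\le\cdots$ are continuous and $\Lambda^*$-periodic
in $\kv$, and tend to infinity uniformly in $\kv$.

The next two hypotheses are taken from \cite{AW}.

\begin{assumption}[Dirac point]\label{hyp:dirac}
For each $\Kv_\star$, the kernel of $\calH^0-E_D$ in $L^2_{\Kv_\star}$ has an orthonormal
basis $\Phi^{\Kv_\star}=(\Phi_1^{\Kv_\star},\Phi_2^{\Kv_\star})^\top$ with
\[
 \Phi_1^{\Kv_\star}(R^{-1}\xv)=\tau\,\Phi_1^{\Kv_\star}(\xv),\qquad
 \Phi_2^{\Kv_\star}(\xv)=\overline{\Phi_1^{\Kv_\star}(-\xv)} .
\]
The numbers $\upsilon^{\Kv_\star}:=\frac12\,
\overline{\langle\Phi_1^{\Kv_\star},-2i\nabla\Phi_2^{\Kv_\star}\rangle}\cdot(1,i)^\top$
satisfy $\upsilon^{\Kv}=-\upsilon^{\Kv'}=\upsilon_D>0$.
\end{assumption}

\begin{assumption}[Omnidirectional no-fold condition]\label{hyp:nofold}
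$E_b(\kv)\ne E_D$ for all $b\ge1$ and all $\kv\notin\bbK$.
\end{assumption}

\subsection{Matrix elements at a Dirac point}
The periodic perturbation
\[
 \calW:=\nabla\cdot a\,\sigma_2\nabla=(\nabla a)\cdot\sigma_2\nabla
\]
is symmetric. It has order one because $\sigma_2$ is an antisymmetric matrix. For
$\lv=(\ell_1,\ell_2)\in\R^2$, set
\[
 \sigma^{\Kv_\star}(\lv):=\upsilon^{\Kv_\star}(\ell_1\sigma_1-\ell_2\sigma_2),\qquad
 \vartheta^{\Kv_\star}:=\langle\Phi_1^{\Kv_\star},\calW\Phi_1^{\Kv_\star}\rangle\in\R .
\]
The Hermitian matrix $\sigma^{\Kv_\star}(\lv)$ has square $\upsilon_D^2|\lv|^2$, so
\begin{equation}\label{eq:cone}
 |\sigma^{\Kv_\star}(\lv)\beta|=\upsilon_D|\lv|\,|\beta|,\qquad \beta\in\C^2 .
\end{equation}
The following identities are known \cite{FW14,DW}. We recall their short proof.

\begin{lemma}\label{lem:matrix}
For $\beta\in\C^2$, and with the superscript $\Kv_\star$ omitted,
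\[
 \langle\Phi,-2i\lv\cdot\nabla(\Phi^\top\beta)\rangle=\sigma(\lv)\beta,\qquad
 \langle\Phi,\calW(\Phi^\top\beta)\rangle=\vartheta\sigma_3\beta .
\]
\end{lemma}

\begin{proof}
Let $\mathbf m_{jl}=\langle\Phi_j,-2i\nabla\Phi_l\rangle\in\C^2$. The unitary map
$u\mapsto u(R^{-1}\cdot)$ of $L^2_{\Kv_\star}$ multiplies $\Phi_j$ by $\tau^j$, so
$R\,\mathbf m_{jl}=\tau^{l-j}\mathbf m_{jl}$. Hence $\mathbf m_{11}=\mathbf m_{22}=0$,
and $\mathbf m_{12}=\overline{\mathbf m_{21}}$ is a multiple of $(1,i)^\top$. By
Assumption~\ref{hyp:dirac} the factor is $\upsilon$. This is the first identity.

The antiunitary map $u\mapsto\overline{u(-\,\cdot)}$ exchanges $\Phi_1$ and $\Phi_2$ and
anticommutes with $\calW$. Thus
$\langle\Phi_j,\calW\Phi_l\rangle=-\langle\Phi_{3-l},\calW\Phi_{3-j}\rangle$, which gives
the second identity.
\end{proof}

\section{Formulation and main theorem}\label{sec:main}

\subsection{The augmented operator}
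Let $\delta>0$, $\mu\in\R$ and $k_\parallel=\Kv\cdot\vh_1+\delta\mu$. Let $\X$ be the
space of functions on $\R^2\times\R$ such that
\begin{equation}\label{eq:bc}
 F(\xv+\vv_1,s+r)=e^{ik_\parallel}F(\xv,s),\qquad F(\xv+\vv_2,s-1)=F(\xv,s),
\end{equation}
and $\|F\|:=\|F\|_{L^2(\Omega\times\R)}<\infty$. Let $\X^2$ consist of the functions
whose $\xv$-derivatives of order at most two lie in $\X$. In \cite{AW} these spaces are
called $L^2_{k_\parallel}(\Sigma_{\mathrm{aug}})$ and
$H^2_{k_\parallel,\xv}(\Sigma_{\mathrm{aug}})$. Denote by $\Haug$ the operator
\eqref{eq:H} on $\X$ with domain $\X^2$. With $\calH^0$ and $\calW$ acting in $\xv$, the
product rule gives
\begin{equation}\label{eq:L}
 \calL:=\frac{\Haug-E_D}{\delta}
 =\frac{\calH^0-E_D}{\delta}+\kappa_\delta\calW+\delta\,\calW',
\end{equation}
where $\calW':=\kappa'\bigl(\delta(\kh_2\cdot\xv+s)\bigr)\,a(\xv)\,
\kh_2\cdot\sigma_2\nabla_\xv$.

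\subsection{The effective Dirac operator}
Let $\bbL=\{\Kv,\Kv'\}\times\Z$. For $I=(\Kv_I,m)\in\bbL$, define $\lambda_I\in\R$ and
$\gamma_I\in[-\pi,\pi)$ by
\[
 \lambda_I=(\Kv_I-\Kv)\cdot\vv_2+2\pi m,\qquad
 \gamma_I\equiv(\Kv-\Kv_I)\cdot\vh_1-2\pi mr \pmod{2\pi}.
\]
Put $\Y=\ell^2(\bbL;L^2(\R;\C^2))$. For $\eps>0$, let $\one_{\bbL(\eps)}$ be the
projection of $\Y$ onto the blocks indexed by
$\bbL(\eps):=\{I\in\bbL:|\gamma_I|\le\eps\}$. Note that $\bbL(\pi)=\bbL$.

The \emph{momentum} $\Pv$ and the \emph{Dirac operator} $\calD=\calD^\delta(\mu)$ are
block-diagonal on $\Y$, with blocks
\begin{align*}
 \Pv_I&=\kh_2D_\zeta+(\mu+\delta^{-1}\gamma_I)\,\kh_1,\\
 \calD_I&=\sigma^{\Kv_I}(\kh_2)D_\zeta+(\mu+\delta^{-1}\gamma_I)\,\sigma^{\Kv_I}(\kh_1)
 +\kappa(\zeta)\,\vartheta^{\Kv_I}\sigma_3 .
\end{align*}
We abbreviate this to $\calD=\sigma(\Pv)+\kappa\,\vartheta\sigma_3$. The operator $\calD$
is a bounded symmetric perturbation of $\sigma(\kh_2)D_\zeta$, hence is self-adjoint on
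$\Dom\calD=\ell^2(\bbL;H^1(\R;\C^2))$.

Finally, let
$\varphi_I(\xv,s)=e^{i(\gamma_I\kh_1\cdot\xv+(\lambda_I+\Kv\cdot\vv_2)s)}\,
\Phi^{\Kv_I}(\xv)$, and define
\begin{equation}\label{eq:J}
 (\calJ_\delta F)_I(\zeta):=\delta^{-1/2}\int_\Omega
 (\overline{\varphi_I}\,F)\bigl(\xv,\delta^{-1}\zeta-\kh_2\cdot\xv\bigr)\,d\xv,
 \qquad \calJ:=\calJ_\delta\,e^{-i\delta\mu\kh_1\cdot\xv}.
\end{equation}
Lemma~\ref{lem:J} shows that $\calJ:\X\to\Y$ is bounded. At every point of integration in
\eqref{eq:J}, the function $\kappa_\delta$ equals $\kappa(\zeta)$. Therefore
\begin{equation}\label{eq:commute}
 \calJ\kappa_\delta=\kappa\,\calJ .
\end{equation}

\subsection{Statement of the main result}
The resolvent of $\calL$ will be compared with
\[
 \frR_\eps:=\calJ^*\,\one_{\bbL(\eps)}\,(\calD-z)^{-1}\,\one_{\bbL(\eps)}\,\calJ .
\]

\begin{theorem}[Resolvent expansion]\label{thm:main}
Let $r\in\R$, and let Assumptions~\ref{hyp:dirac} and~\ref{hyp:nofold} hold. Given
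$\mu_0>0$ and a compact set $S\subset\C$, there are $c,C>0$ with the following property.
Suppose that $\eta>0$ and
\begin{equation}\label{eq:hyp}
 0<\delta\le c\eta,\qquad |\mu|\le\mu_0,\qquad z\in S,\qquad
 \dist\bigl(z,\spec\calD^\delta(\mu)\bigr)>\eta .
\end{equation}
Then $\Haug-E_D-\delta z:\X^2\to\X$ is invertible, and for every $\eps>0$,
\begin{equation}\label{eq:main}
 \bigl\|(\calL-z)^{-1}-\frR_\eps\bigr\|
 \le\frac C\eta\Bigl(\frac\delta\eta+\frac\delta\eps\Bigr).
\end{equation}
In particular, if $\delta<\delta_0:=\min(c\eta,\eta^{4/3})$, then
\begin{equation}\label{eq:AW}
 \biggl\|\Bigl(\frac{\Haug-E_D}\delta-z\Bigr)^{-1}-\frR_{\delta^{3/4}}\biggr\|
 \le\frac{2C}\eta\,\delta^{1/4}.
\end{equation}
\end{theorem}

\begin{remark}
The invertibility statement and \eqref{eq:AW} together are the main theorem of
\cite[Section 5.2]{AW}. Real values of $z$ are allowed, and $C$ does not depend on
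$\eta$. That theorem also assumes $\vartheta^{\Kv_\star}\ne0$ and
$\kappa(\pm\infty)=\pm1$. These two conditions matter for the spectrum of $\calD$, but
are not needed for the expansion.
\end{remark}

From now on, $|\mu|\le\mu_0$ and $z\in S$.

\section{Quasi-momentum slices}\label{sec:slices}

\subsection{The Fourier transform in \texorpdfstring{$s$}{s}}
For $\lambda\in\R$ and $F\in\X$, set
\[
 \kv(\lambda):=\Kv+\delta\mu\,\kh_1+\lambda\,\kh_2,\qquad
 \widetilde F(\xv,\lambda):=\frac1{\sqrt{2\pi}}\int_\R
 F(\xv,s)\,e^{-is\,\kv(\lambda)\cdot\vv_2}\,ds .
\]
We have $\kv(\lambda)\cdot\vv_2=\Kv\cdot\vv_2+\lambda$ and
$\kv(\lambda)\cdot\vv_1=k_\parallel-r\,\kv(\lambda)\cdot\vv_2$. A translation in $s$
therefore shows that \eqref{eq:bc} is equivalent to
$\widetilde F(\xv+\vv_j,\lambda)=e^{i\kv(\lambda)\cdot\vv_j}\widetilde F(\xv,\lambda)$
for $j=1,2$. By Plancherel's theorem, $F\mapsto\widetilde F$ is unitary from $\X$ onto
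$\int_\R^\oplus L^2_{\kv(\lambda)}\,d\lambda$. Since it acts on $s$ alone, it commutes
with $\nabla_\xv$, $\calH^0$ and $\calW$, and maps $\X^2$ onto
$\int_\R^\oplus H^2_{\kv(\lambda)}\,d\lambda$.

In the orthonormal basis $e^{i\mathbf p\cdot\xv}$,
$\mathbf p\in\kv(\lambda)+\Lambda^*$, of $L^2_{\kv(\lambda)}$, the operator
$-i\nabla_\xv$ is multiplication by $\mathbf p$. So $-\Delta_\xv$ is self-adjoint on
$\X^2$. By \eqref{eq:L}, $\Haug$ differs from $-\Delta_\xv$ by a symmetric first-order
operator in $\xv$ with bounded coefficients. The Kato--Rellich theorem shows that
\emph{$\calL$ is self-adjoint on $\X^2$}, with graph norm equivalent to the norm of
$\X^2$ for each fixed $\delta$.

\subsection{The averaging operator in Fourier variables}
The indices $I$ label the points of $\bbK$ in a strip around the line $\Kv+\R\kh_2$. To
see this, put
\[
 \qv_I:=\Kv-\gamma_I\kh_1+\lambda_I\kh_2,\qquad
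 \lv_I(\lambda):=\kv(\lambda)-\qv_I
 =(\gamma_I+\delta\mu)\,\kh_1+(\lambda-\lambda_I)\,\kh_2 .
\]

\begin{lemma}\label{lem:strip}
We have $\qv_I\in\Kv_I+\Lambda^*$, and $I\mapsto\qv_I$ is a bijection from $\bbL$ onto
$\{\qv\in\bbK:(\Kv-\qv)\cdot\vh_1\in[-\pi,\pi)\}$.
\end{lemma}

\begin{proof}
Each $\qv\in\bbK$ is uniquely of the form $\Kv_I+2\pi(n\kv_1+m\kv_2)$, with
$I=(\Kv_I,m)\in\bbL$ and $n\in\Z$. Then
\[
 (\qv-\Kv)\cdot\vv_2=\lambda_I,\qquad
 (\Kv-\qv)\cdot\vh_1=(\Kv-\Kv_I)\cdot\vh_1-2\pi mr-2\pi n .
\]
For each $I$, exactly one $n$ places the last number in $[-\pi,\pi)$. That number is then
$\gamma_I$, so $\qv=\qv_I$.
\end{proof}

On $\Y$ we use the unitary Fourier transform, rescaled and shifted in each block:
\[
 \widehat g_I(\lambda):=\frac1{\sqrt{2\pi\delta}}\int_\R
 g_I(\zeta)\,e^{-i(\lambda-\lambda_I)\zeta/\delta}\,d\zeta .
\]
It turns $\Pv_I$ into multiplication by $\delta^{-1}\lv_I(\lambda)$. Set
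$\Psi_I(\xv,\lambda):=e^{i\lv_I(\lambda)\cdot\xv}\,\Phi^{\Kv_I}(\xv)$. By
Lemma~\ref{lem:strip}, both entries of $\Psi_I(\cdot,\lambda)$ lie in
$L^2_{\kv(\lambda)}$.

\begin{lemma}\label{lem:J}
We have $\|\calJ\|\lesssim1$, and for almost every $\lambda$,
\begin{equation}\label{eq:Jhat}
 \widehat{(\calJ F)}_I(\lambda)
 =\bigl\langle\Psi_I(\cdot,\lambda),\widetilde F(\cdot,\lambda)\bigr\rangle,\qquad
 \widetilde{\calJ^*g}\,(\cdot,\lambda)
 =\sum_{I\in\bbL}\Psi_I(\cdot,\lambda)^\top\,\widehat g_I(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Each block of $\calJ$ is bounded, by the Cauchy--Schwarz inequality. So it suffices to
check the first formula when $F|_{\Omega\times\R}$ has bounded support. Substituting
$\zeta=\delta(\kh_2\cdot\xv+s)$ in the Fourier transform of \eqref{eq:J} gives
\[
 \widehat{(\calJ F)}_I(\lambda)=\frac1{\sqrt{2\pi}}\int_\Omega\int_\R
 e^{-i\lv_I(\lambda)\cdot\xv}\,\overline{\Phi^{\Kv_I}(\xv)}\,
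 e^{-i(\lambda+\Kv\cdot\vv_2)s}F(\xv,s)\,ds\,d\xv,
\]
as claimed. For fixed $\lambda$ and $\Kv_\star$, the functions
$e^{i\lv_I(\lambda)\cdot\xv}$ with $\Kv_I=\Kv_\star$ are orthonormal in $L^2(\Omega)$, by
Lemma~\ref{lem:strip}. Bessel's inequality yields
\[
 \sum_{I\in\bbL}\bigl|\widehat{(\calJ F)}_I(\lambda)\bigr|^2
 \le\bigl(\|\Phi^{\Kv}\|_\infty^2+\|\Phi^{\Kv'}\|_\infty^2\bigr)\,
 \|\widetilde F(\cdot,\lambda)\|^2 .
\]
Integration in $\lambda$ bounds $\calJ$. The second formula is the adjoint of the first.
\end{proof}

\section{Reduction to an envelope estimate}\label{sec:reduction}

\subsection{Norms adapted to the Dirac operator}
Define
\[
 \|g\|_\pm:=\bigl\|(1+|\Pv|^2)^{\pm1/2}g\bigr\|,\quad\text{that is,}\quad
 \|g\|_\pm^2=\sum_{I\in\bbL}\int_\R
 \bigl(1+\delta^{-2}|\lv_I(\lambda)|^2\bigr)^{\pm1}|\widehat g_I(\lambda)|^2\,d\lambda .
\]
These two norms are dual to each other for the inner product of $\Y$. The norm
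$\|\cdot\|_+$ is finite exactly on $\Dom\calD$, and $\|g\|_-\le\|g\|$.

\begin{lemma}\label{lem:norms}
Let $g\in\Y$ and $\eps>0$.
\begin{enumerate}
\item[(a)] $\|\kappa g\|_-\lesssim\|g\|_-$.
\item[(b)] $\|g-\one_{\bbL(\eps)}g\|_-\lesssim(\delta/\eps)\,\|g\|$.
\item[(c)] If $\dist(z,\spec\calD)>\eta>0$, then $\eta\lesssim1$ and
$\|(\calD-z)^{-1}g\|\lesssim\eta^{-1}\|g\|_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Pv(\kappa h)=\kappa\,\Pv h-i\kh_2\kappa'h$, we have
$\|\kappa h\|_+\lesssim\|h\|_+$. Now use duality.

(b) If $|\gamma_I|>\eps$, then
$\eps/\delta<|\delta^{-1}\lv_I\cdot\vh_1-\mu|\lesssim(1+\delta^{-2}|\lv_I|^2)^{1/2}$.

(c) Self-adjointness gives $\eta\|h\|\le\|(\calD-\bar z)h\|$ for $h\in\Dom\calD$. Taking
for $h$ a fixed function in the block $I=(\Kv,0)$, where $\gamma_I=0$, we get
$\eta\lesssim1$. For general $h\in\Dom\calD$, \eqref{eq:cone} gives
$\upsilon_D\|\Pv h\|=\|\sigma(\Pv)h\|$, and hence
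\[
 \|h\|_+\lesssim\|(\calD-\bar z)h\|+\|h\|\lesssim\eta^{-1}\|(\calD-\bar z)h\| .
\]
The claim is the dual of this bound on $(\calD-\bar z)^{-1}$.
\end{proof}

\subsection{The envelope estimate and the proof of the theorem}
Here is the precise form of \eqref{eq:idea}. It is proved in
Section~\ref{sec:estimates}.

\begin{proposition}[Envelope estimate]\label{prop:envelope}
There is $\delta_1>0$, independent of $\mu$ and $z$, such that the following holds for
$0<\delta\le\delta_1$. If $u\in\X^2$ and $F=(\calL-z)u$, then some $\alpha\in\Dom\calD$
satisfies
\[
 \|u-\calJ^*\alpha\|+\|\calJ F-(\calD-z)\alpha\|_-
 \lesssim\delta\,\bigl(\|u\|+\|F\|\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Proposition~\ref{prop:envelope}]
Assume \eqref{eq:hyp}. Since $\eta\lesssim1$, we have $\delta\le\delta_1$ if $c$ is
small. Let $u$, $F$ and $\alpha$ be as in the proposition. By Lemma~\ref{lem:norms}(c),
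\begin{equation}\label{eq:alpha}
 \|(\calD-z)^{-1}\calJ F-\alpha\|\lesssim\frac\delta\eta\bigl(\|u\|+\|F\|\bigr).
\end{equation}
Apply $\calJ^*$, and recall that $\frR_\pi=\calJ^*(\calD-z)^{-1}\calJ$. Together with the
bound on $u-\calJ^*\alpha$, this gives
\begin{equation}\label{eq:apriori}
 \|u-\frR_\pi F\|\le C_1\frac\delta\eta\bigl(\|u\|+\|F\|\bigr),\qquad C_1\lesssim1 .
\end{equation}
Take $c\le1/(2C_1)$. Then $\|u\|\le2\|\frR_\pi F\|+\|F\|\lesssim\eta^{-1}\|F\|$ for all
$u\in\X^2$, so $\calL-z$ is bounded below. As $\calL$ is self-adjoint, $z$ lies in its
resolvent set. Inserting the bound on $\|u\|$ into \eqref{eq:apriori}, we obtain
\[
 \|(\calL-z)^{-1}-\frR_\pi\|\lesssim\delta/\eta^2 .
\]
Finally, because $\calD$ is block-diagonal,
\[
 \frR_\pi-\frR_\eps=\calJ^*(\calD-z)^{-1}(1-\one_{\bbL(\eps)})\,\calJ .
\]
By Lemma~\ref{lem:norms}(b) and (c), this operator has norm
$\lesssim\delta/(\eta\eps)$, which proves \eqref{eq:main}. For \eqref{eq:AW}, take
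$\eps=\delta^{3/4}$ and note that $\delta/\eta\le\delta^{1/4}$ when
$\delta\le\eta^{4/3}$.
\end{proof}

\section{Estimates near the Dirac point}\label{sec:estimates}

\subsection{An estimate on the periodicity cell}
The next lemma involves neither $\delta$ nor the domain wall.

\begin{lemma}\label{lem:cell}
Fix a sufficiently small $\rho>0$. Let $\kv\in\R^2$, $u\in H^2_\kv$ and
$f=(\calH^0-E_D)u$. The following bounds hold with constants independent of $\kv$ and $u$.
\begin{enumerate}
\item[(a)] If $\dist(\kv,\bbK)\ge\rho$, then $\|u\|\lesssim\|f\|$.
\item[(b)] If $\kv\in\Kv_\star+\lv+\Lambda^*$ with $|\lv|<\rho$, put
$\Psi=e^{i\lv\cdot\xv}\Phi^{\Kv_\star}$ and $\beta=\langle\Psi,u\rangle$. Then
\begin{subequations}\label{eq:cell}
\begin{align}
 \|u-\Psi^\top\beta\|&\lesssim\|f\|,\label{eq:cell1}\\
 |\langle\Psi,f\rangle-\sigma^{\Kv_\star}(\lv)\beta|&\lesssim|\lv|\,\|f\|,
 \label{eq:cell2}\\
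 |\langle\Psi,\calW u\rangle-\vartheta^{\Kv_\star}\sigma_3\beta|&\lesssim\|f\|.
 \label{eq:cell3}
\end{align}
\end{subequations}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\kv\mapsto\min_b|E_b(\kv)-E_D|$ is continuous and periodic. By
Assumption~\ref{hyp:nofold} it vanishes only on $\bbK$. So, for any $\rho>0$, it has a
positive lower bound on $\{\dist(\kv,\bbK)\ge\rho\}$.

(b) We omit the superscript $\Kv_\star$ and take $\rho\le1$. Write
\[
 e^{-i\lv\cdot\xv}u=\Phi^\top\beta+w,\qquad M:=|\lv|\,|\beta|+\|w\|_{H^1}.
\]
Then $w\in H^2_{\Kv_\star}$ is orthogonal to the kernel of $\calH^0-E_D$. We claim that
$M\lesssim\|f\|$. Conjugation by $e^{i\lv\cdot\xv}$ adds $-2i\lv\cdot\nabla+|\lv|^2$ to
$\calH^0$, so
\begin{equation}\label{eq:kp}
 e^{-i\lv\cdot\xv}f=(\calH^0-E_D)w-2i\lv\cdot\nabla(\Phi^\top\beta)+h,
\end{equation}
where $h=|\lv|^2(\Phi^\top\beta+w)-2i\lv\cdot\nabla w$ satisfies $\|h\|\lesssim|\lv|M$.
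Take the inner product of \eqref{eq:kp} with $\Phi$. The first term on the right drops
out, and Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:proj}
 |\langle\Psi,f\rangle-\sigma(\lv)\beta|\lesssim|\lv|M .
\end{equation}
By \eqref{eq:cone}, it follows that $|\lv|\,|\beta|\lesssim\|f\|+|\lv|M$.

Next, $E_D$ is an isolated eigenvalue on $L^2_{\Kv_\star}$, so
$\|w\|\lesssim\|(\calH^0-E_D)w\|$. Since
$\|\nabla w\|^2=\langle w,(\calH^0-V)w\rangle$, the same bound holds for $\|w\|_{H^1}$.
Thus \eqref{eq:kp} gives
\[
 \|w\|_{H^1}\lesssim\|f\|+|\lv|\,|\beta|+|\lv|M\lesssim\|f\|+|\lv|M .
\]
Altogether $M\lesssim\|f\|+|\lv|M$, with a constant independent of $\rho$. For small
$\rho$ the last term can be absorbed, which proves the claim.

Now \eqref{eq:cell1} follows from $\|w\|\le M$, and \eqref{eq:cell2} from
\eqref{eq:proj}. For \eqref{eq:cell3}, note that
\[
 e^{-i\lv\cdot\xv}\calW u-\calW(\Phi^\top\beta)
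 =\calW w+i(\nabla a\cdot\sigma_2\lv)(\Phi^\top\beta+w)
\]
has norm $\lesssim M$. Take the inner product with $\Phi$ and use
Lemma~\ref{lem:matrix}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:envelope}}
Fix $\rho$ as in Lemma~\ref{lem:cell}, so small that $\rho|\vh_1|\le1$ and that the discs
of radius $\rho$ about the points of $\bbK$ are disjoint. Choose $\delta_1\le1$ with
$\delta_1\mu_0\le1$ and $\delta_1\|\kappa\|_\infty\|a\|_\infty\le\frac12$. Let $\chi$ be
the projection on $\Y$ that multiplies $\widehat g_I(\lambda)$ by the indicator of
$\{|\lv_I(\lambda)|<\rho\}$. Its range lies in $\Dom\calD$, and the definition of
$\|\cdot\|_-$ gives
\begin{equation}\label{eq:cut}
 \|(1-\chi)g\|_-\le(\delta/\rho)\,\|g\| .
\end{equation}
Given $u\in\X^2$ and $F=(\calL-z)u$, set
\[
 \alpha:=\chi\calJ u,\qquad f:=(\calH^0-E_D)u,\qquad N:=\|u\|+\|F\| .
\]

\medskip\noindent
\textbf{Step 1.} \emph{The function $f$ is small.}
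The Hermitian matrix $\mathrm{Id}-\delta\kappa_\delta a\sigma_2$ is at least $\frac12$.
Integration by parts therefore gives
\[
 \tfrac12\|\nabla_\xv u\|^2\le\langle u,(\Haug-V)u\rangle
 =\langle u,\,\delta F+(E_D+\delta z-V)u\rangle\lesssim N^2 .
\]
Both $\calW$ and $\calW'$ have order one and bounded coefficients. By \eqref{eq:L},
\begin{equation}\label{eq:small}
 \|\calW u\|+\|\calW'u\|+\delta^{-1}\|f\|\lesssim N .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{Integration of the cell estimate.}
Suppose that $|\kv(\lambda)-\qv|<\rho$ for some $\qv\in\bbK$. Then $\qv$ is unique, and
$|(\Kv-\qv)\cdot\vh_1|\le\rho|\vh_1|+\delta|\mu|<\pi$, so $\qv=\qv_I$ for exactly one $I$
by Lemma~\ref{lem:strip}. Hence each $\lambda$ falls into one of two cases.
\begin{itemize}
\item We have $\dist(\kv(\lambda),\bbK)\ge\rho$. Then $\chi$ removes all blocks at
$\lambda$, and Lemma~\ref{lem:cell}(a) applies to $\widetilde u(\cdot,\lambda)$.
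\item Exactly one $I$ has $|\lv_I(\lambda)|<\rho$. Then $\chi$ keeps only this block, and
Lemma~\ref{lem:cell}(b) applies to $\widetilde u(\cdot,\lambda)$, with
$\lv=\lv_I(\lambda)$, $\Psi=\Psi_I(\cdot,\lambda)$ and $\beta=\widehat\alpha_I(\lambda)$.
\end{itemize}
Square the bounds of Lemma~\ref{lem:cell}, integrate in $\lambda$, and use
\eqref{eq:Jhat}. This gives
\begin{equation}\label{eq:integrated}
 \|u-\calJ^*\alpha\|
 +\|\delta^{-1}\chi\calJ f-\sigma(\Pv)\alpha\|_-
 +\|\chi\calJ\calW u-\vartheta\sigma_3\alpha\|
 \lesssim\|f\|\lesssim\delta N .
\end{equation}
The first term uses part (a) and \eqref{eq:cell1}, and the third uses \eqref{eq:cell3}.
The second uses \eqref{eq:cell2} divided by $\delta$; the resulting factor
$\delta^{-1}|\lv_I|$ is cancelled by the weight $(1+\delta^{-2}|\lv_I|^2)^{-1/2}$.

\medskip\noindent
\textbf{Step 3.} \emph{The equation for the envelope.}
By \eqref{eq:L} and \eqref{eq:commute},
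\begin{align*}
 \calJ F-(\calD-z)\alpha
 ={}&\bigl[\delta^{-1}\calJ f-\sigma(\Pv)\alpha\bigr]
 +\kappa\,\bigl[\calJ\calW u-\vartheta\sigma_3\alpha\bigr]\\
 &-z\,\bigl[\calJ u-\alpha\bigr]+\delta\,\calJ\calW'u .
\end{align*}
In each bracket write $\calJ=\chi\calJ+(1-\chi)\calJ$. By \eqref{eq:cut} and
\eqref{eq:small}, the terms containing $1-\chi$ are $O(\delta N)$ in the norm
$\|\cdot\|_-$. What remains of the first two brackets is bounded in
\eqref{eq:integrated}, and what remains of the third is zero. Multiplication by $\kappa$
is bounded for $\|\cdot\|_-$, by Lemma~\ref{lem:norms}(a). The last term is
$O(\delta N)$ by \eqref{eq:small}. Hence
$\|\calJ F-(\calD-z)\alpha\|_-\lesssim\delta N$.

Together with the bound on $u-\calJ^*\alpha$ in \eqref{eq:integrated}, this proves
Proposition~\ref{prop:envelope}, and with it Theorem~\ref{thm:main}. \qed

\appendix
\section{The error for rational and irrational edges}\label{sec:sharp}

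\begin{proposition}
Under Assumptions~\ref{hyp:dirac} and~\ref{hyp:nofold}, fix $\mu\in\R$ and
$z\in\C\setminus\R$, and let $e(\delta)$ be the left-hand side of \eqref{eq:AW}. As
$\delta\to0$:
\begin{enumerate}
\item[(a)] if $r$ is rational, then $e(\delta)=O(\delta)$;
\item[(b)] if $r$ is irrational, then $\delta^{-1/4}e(\delta)$ stays between two positive
constants.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main} applies with $S=\{z\}$ and $\eta=|\operatorname{Im}z|/2$.

(a) The numbers $\gamma_I$ take finitely many values. So there is a fixed $\eps_0>0$ with
$\bbL(\delta^{3/4})=\bbL(\eps_0)$ for all small $\delta$. Apply \eqref{eq:main} with
$\eps=\eps_0$.

(b) Only the lower bound is needed. Let $\eps=\delta^{3/4}$. The $\gamma_I$ are dense in
$[-\pi,\pi]$, so some $I$ has $\eps<|\gamma_I|<2\eps$. Choose a unit vector $g\in\Y$ in
this block, with $\widehat g_I$ supported in $|\lambda-\lambda_I|\le\eps$. On this
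support $|\lv_I|\lesssim\eps$. Let $u=\calJ^*g$, so that
$\widetilde u=\Psi_I^\top\widehat g_I$. For small $\delta$, we have $u\in\X^2$ and
\[
 \|u\|=1,\qquad \chi\calJ u=g,\qquad \|\nabla_\xv u\|\lesssim1,\qquad
 \|(\calH^0-E_D)u\|\lesssim\eps,
\]
the last bound by \eqref{eq:kp} with $w=0$. Hence $F=(\calL-z)u$ satisfies
$\|F\|\lesssim\eps/\delta$. Now \eqref{eq:alpha}, with $\alpha=\chi\calJ u=g$, gives
$\|(\calD-z)^{-1}\calJ F-g\|\lesssim\eps$. Since $\one_{\bbL(\eps)}g=0$, it follows that
$\|\frR_\eps F\|\lesssim\eps$. For small $\delta$ we conclude that
\[
 \tfrac12\le\|u-\frR_\eps F\|\le e(\delta)\,\|F\|\lesssim e(\delta)\,\delta^{-1/4}.
 \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G.~Allaire and A.~Piatnitski, \emph{Homogenization of the Schr\"odinger
equation and effective mass theorems}, Comm. Math. Phys. \textbf{258} (2005), 1--22.

\bibitem{AW} P.~Amenoagbadji and M.~I.~Weinstein, \emph{Continuum honeycomb
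Schr\"odinger operators with incommensurate line defects}, arXiv:2604.16712 (2026).

\bibitem{BB} L.~Barletti and N.~Ben Abdallah, \emph{Quantum transport in crystals:
effective mass theorem and $k\cdot p$ Hamiltonians}, Comm. Math. Phys. \textbf{307}
(2011), 567--607.

\bibitem{BS} M.~Sh.~Birman and T.~A.~Suslina, \emph{Second order periodic differential
operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15}
(2004), 639--714.

\bibitem{CKS} S.~Cooper, I.~V.~Kamotski and V.~P.~Smyshlyaev, \emph{Quantitative
multiscale operator-type approximations for asymptotically degenerating spectral
problems}, arXiv:2307.13151.

\bibitem{Do} M.~Dorodnyi, \emph{High-energy homogenization of a multidimensional
nonstationary Schr\"odinger equation}, arXiv:2301.05907.

\bibitem{Dr} A.~Drouot, \emph{Characterization of edge states in perturbed honeycomb
structures}, Pure Appl. Anal. \textbf{1} (2019), 385--445.

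\bibitem{DW} A.~Drouot and M.~I.~Weinstein, \emph{Edge states and the valley Hall
effect}, Adv. Math. \textbf{368} (2020), 107142.

\bibitem{FLW16} C.~L.~Fefferman, J.~P.~Lee-Thorp and M.~I.~Weinstein, \emph{Edge states
in honeycomb structures}, Ann. PDE \textbf{2} (2016), Art.~12.

\bibitem{FW12} C.~L.~Fefferman and M.~I.~Weinstein, \emph{Honeycomb lattice potentials
and Dirac points}, J. Amer. Math. Soc. \textbf{25} (2012), 1169--1220.

\bibitem{FW14} C.~L.~Fefferman and M.~I.~Weinstein, \emph{Wave packets in honeycomb
structures and two-dimensional Dirac equations}, Comm. Math. Phys. \textbf{326} (2014),
251--286.

\bibitem{Ku} P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer.
Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{LWZ} J.~P.~Lee-Thorp, M.~I.~Weinstein and Y.~Zhu, \emph{Elliptic operators with
honeycomb symmetry: Dirac points, edge states and applications to photonic graphene},
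Arch. Ration. Mech. Anal. \textbf{232} (2019), 1--63.

\bibitem{LK} J.~M.~Luttinger and W.~Kohn, \emph{Motion of electrons and holes in
perturbed periodic fields}, Phys. Rev. \textbf{97} (1955), 869--883.

\bibitem{PZ} O.~Post and S.~Zimmer, \emph{Generalised norm resolvent convergence:
comparison of different concepts}, arXiv:2202.03234.

\bibitem{ZP} V.~V.~Zhikov and S.~E.~Pastukhova, \emph{Operator estimates in
homogenization theory}, Russian Math. Surveys \textbf{71} (2016), 417--511.

\end{thebibliography}
\end{document}
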